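\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{cor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\mF}{\mathcal F}
\newcommand{\mO}{\mathcal O}
\newcommand{\mC}{\mathcal C}
\newcommand{\mR}{\mathcal R}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\hd}{\mathrm{hd}}
\newcommand{\gd}{\mathrm{gd}}
\newcommand{\ucd}{\underline{\mathrm{cd}}}
\newcommand{\uhd}{\underline{\mathrm{hd}}}
\newcommand{\ugd}{\underline{\mathrm{gd}}}
\newcommand{\vcd}{\underline{\underline{\mathrm{cd}}}}
\newcommand{\vgd}{\underline{\underline{\mathrm{gd}}}}
\newcommand{\HH}{\mathrm H}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\IA}{\mathrm{IA}}

\title[]{Bredon cohomological dimensions and roots of group elements}
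\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a countable group satisfying a mild non-divisibility condition. We bound the Bredon cohomological dimension of $G$ for the family of virtually cyclic subgroups by its dimension for the family of finite subgroups, plus terms that record how powers of elements commute and are conjugated. No geometric hypothesis is needed, and the torsion may be unbounded. For torsion-free groups we identify the obstruction to finiteness with the homology of complexes of commuting roots. As applications, we prove that residually torsion-free nilpotent groups satisfy the inequality of L\"uck and Weiermann, and that $\Out(F_n)$ has virtually cyclic dimension $2n+o(n)$. We also compute the virtually abelian dimensions of the level three congruence subgroup of $\Out(F_n)$.
\end{abstract}

\section{Introduction}
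Let $\mF$ be a family of subgroups of a discrete group $G$. A model for the classifying space $E_{\mF}G$ is a $G$-CW-complex with stabilizers in $\mF$ on which every member of $\mF$ has a contractible fixed point set. The least dimension of such a model is denoted by $\gd_{\mF}(G)$. Its algebraic counterpart is the Bredon cohomological dimension $\cd_{\mF}(G)$, and by \cite{LM} one has
\[ \cd_{\mF}(G)\leq \gd_{\mF}(G)\leq \max\{3,\cd_{\mF}(G)\}. \]
The Baum--Connes and Farrell--Jones Conjectures single out the families of finite and of virtually cyclic subgroups. We write $\ucd$ and $\ugd$ for the first family, and $\vcd$ and $\vgd$ for the second.

L\"uck and Weiermann \cite{LW} showed that $\ugd(G)\leq\vgd(G)+1$, and asked for which groups $\vgd(G)\leq\ugd(G)+1$. Degrijse and Petrosyan \cite{DP2} found groups for which the difference is arbitrarily large. In \cite{DP1} they bounded $\vcd(G)$ for groups acting on CAT(0)-spaces, and drew attention to the basic question in the subject: \emph{if $\ucd(G)$ is finite, must $\vcd(G)$ be finite?}

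Positive answers have been found one class at a time. They are known for hyperbolic groups \cite{JL}, CAT(0)-groups \cite{L2}, elementary amenable groups \cite{DP2}, mapping class groups \cite{DP1}, finitely generated linear groups \cite{DP1,DKP}, $\Out(F_n)$ \cite{GS} and normally poly-surface groups \cite{HL}, among others. In each case the special structure of the class is used to understand the quotients $C_G(z)/\langle z\rangle$ of centralizers. Our aim is to control these quotients by homological arguments that apply in general.

We first fix some terminology. An element $z$ of infinite order is \emph{divisible in} a group $L$ if, for every prime power $q$, there is a $g\in L$ commuting with $z$ such that $g^qz^{-1}$ has finite order. We call $G$ \emph{reduced} if no finitely generated subgroup $L$ contains an element of infinite order that is divisible in $L$. This condition is mild. It holds for residually finite groups with torsion of bounded exponent, and for groups with translation lengths bounded away from zero (Lemma \ref{lemma: reduced}).

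For $z\in G$ of infinite order, let $N_G[z]$ be the commensurator of $\langle z\rangle$. The \emph{modular homomorphism} $\Delta_z:N_G[z]\to\Q^{\times}$ sends $h$ to $b/a$ when $hz^ah^{-1}=z^b$. We associate two values to $G$.
\begin{itemize}
\item[-] $\omega(G)$ is the supremum, over all $g\in G$ of infinite order and all $m\geq 1$, of the number of primes $p\mid m$ with $C_G(g^{m/p})\neq C_G(g^m)$.
\item[-] $\mu(G)$ is the supremum, over all $z$, of the minimal number of generators of a finitely generated subgroup of the image of $\Delta_z$.
\end{itemize}
Both are taken to be zero for torsion groups. If $G$ satisfies the condition of \cite{L2} that $z^a$ is conjugate to $z^b$ only when $a=\pm b$, then $\mu(G)\leq 1$.

\begin{thma}
Let $G$ be a countable reduced group. Then
\[ \vcd(G)\leq \ucd(G)+\omega(G)+\mu(G)+1. \]
\end{thma}

The constant $1$ is needed for $\Z^2$, and the examples of \cite{DP2} show that some correction term is unavoidable. Recall that a group has \emph{unique roots} if $g^m=h^m$ with $m\geq 1$ implies $g=h$.

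\begin{cor}\label{cor: unique}
Let $G$ be a countable reduced group with unique roots and $\mu(G)=0$. Then $\vcd(G)\leq\cd(G)+1$. In particular, this holds for every countable residually torsion-free nilpotent group.
\end{cor}

For torsion-free groups we can say exactly what obstructs finiteness. The \emph{root complex} $\mR_G(z)$ of an element $z\neq 1$ has as vertices the elements $g\in G$ such that $g^p=z$ for some prime $p$. Its simplices are the finite sets of pairwise commuting vertices. Let $b(G)$ be the least $b\in\{0,1,\ldots,\infty\}$ such that every full subcomplex of every root complex has trivial reduced homology, with all coefficients, in all degrees $j\geq b$.

\begin{thmb}
Let $G$ be a countable torsion-free reduced group. Then
\[ \vcd(G)\leq \cd(G)+b(G)+\mu(G)+1 \;\;\mbox{ and }\;\; b(G)\leq\max\{3,\cd(G),\vcd(G)\}. \]
Hence, when $\cd(G)$ and $\mu(G)$ are finite, $G$ has a finite dimensional classifying space for its virtually cyclic subgroups if and only if $b(G)<\infty$.
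\end{thmb}

\begin{cor}\label{cor: chains}
Let $G$ be a countable torsion-free reduced group with $\cd(G)$ and $\mu(G)$ finite. If the chains of centralizers in $G$ have bounded length, then $\vcd(G)<\infty$.
\end{cor}

We do not settle the question of Degrijse and Petrosyan in full. We do not know whether $b(G)$ can be infinite when $\cd(G)$ is finite, nor whether the assumption that $G$ is reduced can be dropped. The next theorem relates what remains to a conjecture of Kropholler and Mislin (see \cite{KM,LN}). Consider the following statements.
\begin{itemize}
\item[(KM)] A group acting with finite stabilizers on a finite dimensional contractible CW-complex has $\ugd<\infty$.
\item[(VC)] A countable group with $\ucd<\infty$ has $\vcd<\infty$.
\item[(CE)] For each $d$ there is an $f(d)$ such that $\ucd(K)\leq f(d)$ whenever $K$ is countable, $K/N$ is finite cyclic and $\ucd(N)\leq d$.
\end{itemize}

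\begin{thmc}
Each of {\rm (KM)} and {\rm (VC)} implies {\rm (CE)}. Conversely, {\rm (CE)} implies {\rm (VC)} for all reduced groups $G$ with $\mu(G)<\infty$.
\end{thmc}

Lastly, we consider $\Out(F_n)$. Let $\IA_n(3)$ be the kernel of its action on $\HH_1(F_n;\mathbb F_3)$. Guerch and S\'anchez Salda\~na \cite{GS} proved that $\vgd(\IA_n(3))=2n-2$, and deduced that $\vgd(\Out(F_n))$ is finite. The general estimate for finite index overgroups multiplies the dimension by the index, which here is exponential in $n^2$. We obtain an asymptotically sharp bound. Let $\nu(n)$ be the largest $r$ such that the product of the first $r$ primes is less than $3^n$, so that $\nu(n)=O(n/\log n)$.

\begin{cor}\label{cor: out}
For $n\geq 3$ we have
\[ 2n-2\leq \vgd(\Out(F_n))\leq 2n-1+\nu(n). \]
\end{cor}

The same method applies to the family $\mF_k$ of finitely generated virtually abelian subgroups of rank at most $k$.

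\begin{cor}\label{cor: abelian}
For $n\geq 3$ and $0\leq k<2n-3$ we have
\[ \gd_{\mF_k}(\IA_n(3))=2n-3+k. \]
\end{cor}

Let us describe the proof. Given a central element $z$ of a group $L$, we adjoin central roots of $z$ of all orders. The resulting group $L^+$ is studied in Section 2. It is a union of finite cyclic extensions of $L$, and also a central extension of $L/\langle z\rangle$ by $\Q$. In Section 3 we show that a cyclic extension raises the dimension by at most the number of primes involved. We then show that dividing by $\Q$ does not raise it at all, because the Euler class is nilpotent. The theorems are proved in Section 4 and the corollaries in Section 5.

Several ingredients are classical. Coinduction and the transfer in top degree come from Serre's theorem on virtual cohomological dimension (see \cite[VIII.3]{Brown} and \cite{L1}). Stratifying by isotropy goes back to \cite{CK}, and is used in \cite{L1,MP2} to give bounds in terms of lengths of finite subgroups. The periodicity given by the Euler class of $C_G(z)\to C_G(z)/\langle z\rangle$ is due to Burghelea \cite{Bur} and Eckmann \cite{Eck}.

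\section{Roots and central extensions}
We begin with two sources of reduced groups. For an element $g$ of a finitely generated group, let $\tau(g)=\lim_j |g^j|/j$ be its stable word length.

\begin{lemma}\label{lemma: reduced}
\begin{itemize}
\item[(i)] If the finitely generated subgroups of $G$ are residually finite and have torsion of bounded exponent, then $G$ is reduced.
\item[(ii)] If $G$ is finitely generated and $\tau$ is bounded away from zero on the elements of infinite order, then $G$ is reduced and $\mu(G)\leq 1$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Suppose $z$ is divisible in a finitely generated subgroup $L$. Let $t$ be a common multiple of the orders of the torsion elements of $L$. Then $z^t$ is a $q$-th power in $L$ for every prime power $q$. So $z^t$ is trivial in every finite quotient of $L$, which is a contradiction.

(ii) If $g$ commutes with $z$ and $g^qz^{-1}$ has finite order, then $\tau(z)=q\tau(g)$. This bounds $q$. If $z^a$ is conjugate to $z^b$, then $|a|\tau(z)=|b|\tau(z)$, so $a=\pm b$.
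\end{proof}

For the rest of this section, let $z$ be a central element of infinite order in a group $L$. Define
\[ L^+=(L\times\Q)/\langle (z,-1)\rangle, \]
and write $[g,s]$ for the class of $(g,s)$. Both $L$ and $\Q$ embed in $L^+$, and there are exact sequences
\[ 1\to \Q\to L^+\xrightarrow{\ \pi\ } L/\langle z\rangle\to 1, \qquad 1\to L\to L^+\xrightarrow{\ \phi\ }\Q/\Z\to 1. \]
The first extension is central. Let $R$ be the torsion subgroup of the centre of $L^+$.

\begin{lemma}\label{lemma: plus}
\begin{itemize}
\item[(i)] Every finite subgroup of $L/\langle z\rangle$ has a unique lift to $L^+$.
\item[(ii)] If $z$ is not divisible in $L$, then there are a prime $p$ and a group $\Z\subseteq B\subseteq\Q$ with $B\cong\Z_{(p)}$ such that $\phi^{-1}(B/\Z)$ contains all finite subgroups of $L^+$.
\item[(iii)] The image in $L^+/LR$ of a finite subgroup of $L^+$ is cyclic, and its order has at most $\omega(L)$ prime divisors.
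\end{itemize}
\end{lemma}
\begin{proof}
(i) For a finite group $F$ we have $\HH^2(F;\Q)=0$. So $\pi^{-1}(F)\cong F\times\Q$, and the lift of $F$ is the torsion subgroup.

(ii) Choose a prime power $q=p^a$ such that $g^qz^{-1}$ has infinite order for all $g\in L$. Suppose that a torsion element of $L^+$ has an image under $\phi$ of order divisible by $q$. Then one of its powers has the form $[g,-1/q]$. The $q$-th power of this torsion element is $g^qz^{-1}$, a contradiction. So we can take $B=p^{-a}\Z_{(p)}$.

(iii) The group $L^+/LR$ is a quotient of $\Q/\Z$. So the image is cyclic, generated by the image of a torsion element $u=[g,s]$. If $g$ has finite order, then $s=0$ and $u\in L$. Otherwise, a non-trivial power of $g$ lies in $\langle z\rangle$. Let $m\geq 1$ be minimal such that $g^m$ is central in $L$. Then $u^m\in R$, so the order of the image divides $m$. For every prime $p\mid m$ we have $C_L(g^{m/p})\neq L=C_L(g^m)$. Thus $m$ has at most $\omega(L)$ prime divisors.
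\end{proof}

For a finite subgroup $F$ of a group $K$, define a simplicial complex $\mathcal N_K(F)$ as follows. Its vertices are the subgroups that contain $F$ with prime index. Its simplices are the finite sets of vertices that generate a finite group.

\begin{lemma}\label{lemma: roots}
Suppose $L$ is torsion-free. Let $K$ be a subgroup of $L^+$ and $F$ a finite subgroup of $K$. Then $\mathcal N_K(F)$ is isomorphic to a full subcomplex of $\mR_L(y)$ for some $y\neq 1$. Moreover, $\mathcal N_{L/\langle z\rangle}(1)\cong\mR_L(z)$.
\end{lemma}
\begin{proof}
A torsion-free virtually cyclic group is cyclic. So, by Lemma \ref{lemma: plus}(i), the finite subgroups of $L^+$ and of $L/\langle z\rangle$ both correspond to the cyclic subgroups of $L$ that contain $z$. Let $\langle y\rangle$ correspond to $F$. A cyclic group containing $\langle y\rangle$ with prime index $p$ has exactly one generator $g$ with $g^p=y$. Finitely many such elements $g$ lie in a common cyclic subgroup if and only if they commute pairwise. Hence $\mathcal N_{L^+}(F)\cong\mR_L(y)$, and $\mathcal N_K(F)$ is a full subcomplex of it. The last assertion is the case $y=z$.
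\end{proof}

\section{Bredon homology}
We refer to \cite{Fluch} for the foundations. The orbit category $\mO_{\mF}G$ has as objects the $G$-sets $G/S$ with $S\in\mF$, and as morphisms the $G$-maps. A $G$-CW-complex $X$ with stabilizers in $\mF$ gives a complex $C_*(X)$ of free contravariant $\mO_{\mF}G$-modules, whose value at $G/S$ is $C_*(X^S)$. For a covariant module $M$ we put
\[ \HH^G_*(X;M)=\HH_*(C_*(X)\otimes_{\mO_{\mF}G}M), \qquad \HH_*^{\mF}(G;M)=\HH^G_*(E_{\mF}G;M). \]
The homological dimension $\hd_{\mF}(G)$ is the supremum of the degrees in which $\HH_*^{\mF}(G;M)\neq 0$ for some $M$. For the family of finite subgroups we write $\mO G$, $\underline EG$, $\HH_*(G;M)$ and $\uhd(G)$. The constant module with value $A$ is denoted by $\underline A$. Homology and cohomology with constant coefficients are those of the orbit space.

We use the following facts. All families below consist of finitely generated subgroups of countable groups, and we keep the name of a family when we restrict it to a subgroup.
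\begin{itemize}
\item[(F1)] The dimensions $\hd_{\mF}$ and $\cd_{\mF}$ do not increase on passing to subgroups, and $\hd_{\mF}(G)\leq\cd_{\mF}(G)\leq\hd_{\mF}(G)+1$. If $G$ is a directed union of subgroups $G_i$, then $\hd_{\mF}(G)=\sup_i\hd_{\mF}(G_i)$. See \cite{Nuc,Fluch}.
\item[(F2)] Let $\pi:G\to Q$ be a surjection that maps $\mF$ into a family $\mathcal H$. The spectral sequence of \cite{MP1} gives
\[ \hd_{\mF}(G)\leq\hd_{\mathcal H}(Q)+\sup_{S\in\mathcal H}\hd_{\mF}(\pi^{-1}(S)), \]
and the same inequality for $\cd$.
\item[(F3)] If $N$ has finite index in $K$, then $\ugd(K)\leq[K:N]\,\ugd(N)$. See \cite[Theorem 2.4]{L1}.
\item[(F4)] For $A\in\mF_k\smallsetminus\mF_{k-1}$, let $N_G[A]$ be its commensurator. Let $\mF[A]$ be the family of subgroups of $N_G[A]$ that lie in $\mF_{k-1}$ or are commensurable with $A$. The pushout of \cite[Theorem 2.3]{LW} gives
\[ \cd_{\mF_k}(G)\leq\max\big\{\cd_{\mF_{k-1}}(G)+1,\ \sup\nolimits_A\cd_{\mF[A]}(N_G[A])\big\}. \]
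For $A=\langle z\rangle$ we write $\mF[z]$.
\item[(F5)] If $z$ is central in $L$ and has infinite order, then $\ucd(L/\langle z\rangle)\leq\max\{\ucd(L),\vcd(L)\}$. See \cite[Lemmas 4.2 and 6.3]{DP2}.
\end{itemize}

\begin{lemma}\label{lemma: locally finite}
If $R$ is a locally finite normal subgroup of $G$, then $\uhd(G)=\uhd(G/R)$.
\end{lemma}
\begin{proof}
Let $\pi:G\to G/R$ be the projection. For $S\leq G/R$ finite, $\pi^{-1}(S)$ is a directed union of finite groups mapping onto $S$. So $\uhd(\pi^{-1}(S))=0$, and (F2) gives $\uhd(G)\leq\uhd(G/R)$. For a module $M$ over $\mO(G/R)$ we also get $\HH_0(\pi^{-1}(S);\pi^*M)=M((G/R)/S)$. The spectral sequence in (F2) therefore collapses to $\HH_*(G;\pi^*M)\cong\HH_*(G/R;M)$. This gives the other inequality.
\end{proof}

We turn to finite extensions.

\begin{lemma}\label{lemma: top stratum}
Let $N$ be a normal subgroup of finite index in $K$. Let $\mC$ be the full subcategory of $\mO K$ on the orbits $K/F$ with $FN=K$. Then $\mathrm{Tor}^{\mC}_j(\underline\Z,M)=0$ for all covariant $\mC$-modules $M$ and all $j>\uhd(N)$.
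\end{lemma}
\begin{proof}
Every object of $\mC$ is a transitive $N$-set with finite stabilizers. So restriction defines a functor $\theta:\mC\to\mO N$.

Let $T\leq N$ be finite, and let $Z=\mathrm{Map}_N(K,N/T)$ be the coinduced $K$-set. The stabilizer of a point of $Z$ meets $N$ in a subgroup of a conjugate of $T$, so it is finite. For $S\in\mC$ we have naturally
\[ \mathrm{Map}_N(S,N/T)=\mathrm{Map}_K(S,Z)=\coprod_{O}\mathrm{Map}_K(S,O), \]
where $O$ runs over the $K$-orbits in $Z$. An orbit that receives a map from $S$ is $N$-transitive, so it is isomorphic to an object of $\mC$. Hence $\theta^*$ takes free contravariant modules to free modules.

Let $P$ be a free resolution of $\underline\Z$ over $\mO N$. Since $\theta^*$ is exact, $\theta^*P$ is a free resolution of $\underline\Z$ over $\mC$. We have $\theta^*P\otimes_{\mC}M=P\otimes_{\mO N}\theta_!M$, where $\theta_!$ is left Kan extension. So $\mathrm{Tor}^{\mC}_j(\underline\Z,M)=\HH_j(N;\theta_!M)$.
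\end{proof}

\begin{proposition}\label{prop: cyclic}
Let $K$ be countable, and let $\phi:K\to C$ be a surjection onto a finite cyclic group with kernel $N$.
\begin{itemize}
\item[(i)] Suppose that $|\phi(F)|$ has at most $r$ prime divisors for every finite $F\leq K$. Then $\uhd(K)\leq\uhd(N)+r$.
\item[(ii)] Suppose that $N$ is torsion-free, and that $\widetilde{\HH}_j(\mathcal N_K(F);A)=0$ for all finite $F\leq K$, all abelian groups $A$ and all $j\geq b$, where $b\geq 0$. Then $\uhd(K)\leq\hd(N)+b$.
\end{itemize}
\end{proposition}
\begin{proof}
We may assume that $d=\uhd(N)$ is finite. By (F1) and (F3) there is a finite dimensional model $X$ for $\underline EK$. For $m\geq 1$ consider the $K$-subcomplexes
\[ X_m=\{x\in X \mid m \mbox{ divides } |\phi(K_x)|\}, \qquad X_m^+=\bigcup_{p\ \mathrm{prime}}X_{mp}. \]
The cells of $X_m$ outside $X_m^+$ are those with $|\phi(K_\sigma)|=m$. So $C_*(X)$ has a finite filtration with quotients $C_*(X_m,X_m^+)$, where $m$ divides $|C|$. It suffices to bound the degrees in which $\HH^K_*(X_m,X_m^+;M)$ is non-zero. Let $K_m$ be the preimage of the subgroup of order $m$ in $C$.

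We first reduce from $K$ to $K_m$. The stabilizers of the cells of $(X_m,X_m^+)$ lie in the normal subgroup $K_m$. So we may take $M$ to be a module over the orbit category of $K$ for the family of finite subgroups of $K_m$. Extend $M$ additively to disjoint unions of orbits, and put $\widetilde M(S)=M(K/K_m\times S)$. For an orbit $S$ of this category, the projection $K/K_m\times S\to S$ is bijective on each of its $[K:K_m]$ orbits. The sum of the inverses of these bijections defines a natural injection $M\to\widetilde M$.

As $X$ is finite dimensional, there is a largest $n$ with $\HH^K_n(X_m,X_m^+;M)\neq 0$ for some $M$, unless all these groups vanish. By maximality, the homology with coefficients in $\widetilde M/M$ vanishes in degree $n+1$. So we obtain an injection
\[ \HH^K_n(X_m,X_m^+;M)\hookrightarrow \HH^K_n(X_m,X_m^+;\widetilde M)=\HH^{K_m}_n(X_m,X_m^+;M). \]
It therefore suffices to bound the degrees in which $\HH^{K_m}_*(X_m,X_m^+;M)$ is non-zero, for $M$ a covariant $\mO K_m$-module.

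(i) We claim that
\begin{equation}\label{eq: vertex}
\HH^{K_m}_j(X_{l};M)=0 \;\;\mbox{ whenever } m\mid l \mbox{ and } j>d.
\end{equation}
We may assume that $l$ divides $|C|$, since otherwise $X_l$ is empty. Let $\mC$ be the category of Lemma \ref{lemma: top stratum} for $N\leq K_{l}$. Every $K_l$-orbit of cells of $X_l$ is an object of $\mC$. For $K_l/F$ in $\mC$, the set $X_l^F=X^F$ is contractible. So $C_*(X_l)$ is a free resolution of $\underline\Z$ over $\mC$. Each object of $\mC$ is a single $K_m$-orbit, so $M$ restricts to a $\mC$-module and
\[ C_*(X_l)\otimes_{\mO K_m}M=C_*(X_l)\otimes_{\mC}M. \]
Now (\ref{eq: vertex}) follows from Lemma \ref{lemma: top stratum}.

For a finite set $I$ of primes, let $p_I$ be their product, so that $\bigcap_{p\in I}X_{mp}=X_{mp_I}$. The Mayer--Vietoris spectral sequence has the form
\[ E^1_{a,j}=\bigoplus_{|I|=a}\HH^{K_m}_j(X_{mp_I};M)\ \Longrightarrow\ \HH^{K_m}_{a+j}(X_m,X_m^+;M). \]
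It vanishes for $j>d$ by (\ref{eq: vertex}). It vanishes for $a>r$ because $X_{mp_I}$ is then empty. So the limit vanishes above degree $d+r$.

(ii) Now every finite subgroup of $K$ embeds in $C$. For a subgroup $F$ of order $m$, let $X^F_{\mathrm{sing}}$ be the set of points whose stabilizer strictly contains $F$. The group $W_F=N_{K_m}(F)/F$ is isomorphic to a subgroup of $N$, and it permutes the cells of $(X^F,X^F_{\mathrm{sing}})$ freely. We have
\[ C_*(X_m,X_m^+)\otimes_{\mO K_m}M=\bigoplus_{F}C_*(X^F,X^F_{\mathrm{sing}})\otimes_{W_F}M(K_m/F), \]
where $F$ runs over the $K_m$-conjugacy classes of subgroups of order $m$.

The complex $X^F_{\mathrm{sing}}$ is covered by the sets $X^{F'}$, where $F'$ contains $F$ with prime index. Finite intersections of these sets are empty or contractible, and the nerve of the cover is $\mathcal N_K(F)$. Since $X^F$ is contractible, $\HH_j(X^F,X^F_{\mathrm{sing}};A)=0$ for all $A$ and all $j>b$. The homology of the summand indexed by $F$ is the limit of a spectral sequence with
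\[ E^2_{a,j}=\HH_a\big(W_F;\HH_j(X^F,X^F_{\mathrm{sing}};M(K_m/F))\big). \]
This vanishes for $a>d$ and for $j>b$, which finishes the proof.
\end{proof}

Next we consider central extensions.

\begin{lemma}\label{lemma: gysin}
Let $1\to B\to E\xrightarrow{\pi}H\to 1$ be a central extension in which $B$ is a subgroup of $\Q$. Assume that every finite subgroup of $H$ lifts to $E$. Then there is a morphism $e:\underline\Z\to\underline B[2]$ in the derived category of contravariant $\mO H$-modules that induces, for every covariant module $M$, an exact sequence
\[ \HH_j(E;\pi^*M)\to\HH_j(H;M)\xrightarrow{\ e\ }\HH_{j-2}(H;M\otimes B)\to\HH_{j-1}(E;\pi^*M)\to\cdots. \]
\end{lemma}
\begin{proof}
Let $Y$ be a model for $\underline EE$. The group $B$ acts freely on $Y$, and $Y/B$ is an $H$-CW-complex with finite stabilizers. A finite subgroup $F\leq H$ has a unique lift $\widetilde F$, because $B$ is central and torsion-free. Hence $(Y/B)^F=Y^{\widetilde F}/B$, which is a $K(B,1)$. As $B$ is central, the only non-zero homology modules of $C_*(Y/B)$ are $\underline\Z$ in degree $0$ and $\underline B$ in degree $1$. This gives an exact triangle
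\[ \underline B[1]\to C_*(Y/B)\to\underline\Z\xrightarrow{\ e\ }\underline B[2]. \]
Take the derived tensor product with $M$. The result follows, since $B$ is flat over $\Z$ and $C_*(Y/B)\otimes_{\mO H}M=C_*(Y)\otimes_{\mO E}\pi^*M$.
\end{proof}

\begin{proposition}\label{prop: central}
Let $z$ be a central element of infinite order in a countable group $L$, and assume that $z$ is not divisible in $L$. Then
\[ \uhd(L/\langle z\rangle)\leq\uhd(L^+). \]
\end{proposition}
\begin{proof}
Put $H=L/\langle z\rangle$, and assume that $D=\uhd(L^+)$ is finite. By Lemma \ref{lemma: plus}(i), Lemma \ref{lemma: gysin} applies to the extension $L^+$ of $H$ by $\Q$. If the values of $M$ are torsion groups, then $M\otimes\Q=0$, and so
\begin{equation}\label{eq: torsion}
\HH_j(H;M)\cong\HH_j(L^+;\pi^*M)=0 \;\;\mbox{ for } j>D.
\end{equation}
Let $Z=\underline EH/H$, and take $p$ and $B\cong\Z_{(p)}$ as in Lemma \ref{lemma: plus}(ii). By (\ref{eq: torsion}) we have $\HH_j(Z;\mathbb F_p)=0$ for $j>D$. Hence $\HH_j(Z;\Z)$ is $p$-divisible for $j>D$.

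The group $E=\phi^{-1}(B/\Z)$ is a central extension of $H$ by $B$, and all finite subgroups of $H$ lift to it. Moreover $\uhd(E)\leq D$. Let $e$ be the morphism given by Lemma \ref{lemma: gysin} for $E$. After tensoring with $\Z_{(p)}$ we may regard it as a morphism $\underline{\Z}_{(p)}\to\underline{\Z}_{(p)}[2]$, and we can form its powers.

The power $e^k$ defines a class in $\HH^{2k}(Z;\Z_{(p)})$. For $2k>D$, this class evaluates to zero on $\HH_{2k}(Z;\Z)$, because $\Z_{(p)}$ has no non-zero $p$-divisible subgroup. So its image in
\[ \HH^{2k}(Z;\Q)=\mathrm{Hom}(\HH_{2k}(Z;\Z),\Q) \]
is zero. This says that $e^k\otimes\Q:\underline\Q\to\underline\Q[2k]$ is the zero morphism.

Now let the values of $M$ be $\Q$-vector spaces. By Lemma \ref{lemma: gysin}, the map $\HH_{j+2}(H;M)\to\HH_j(H;M)$ induced by $e\otimes\Q$ is onto for all $j\geq D$. Since $e\otimes\Q$ is nilpotent, $\HH_j(H;M)=0$ for $j\geq D$.

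Finally, let $M$ be arbitrary, with torsion submodule $M_0$. Then $M/M_0$ embeds in $M\otimes\Q$ with torsion cokernel. The two cases above and the long exact sequences give $\HH_j(H;M)=0$ for $j>D$.
\end{proof}

\section{Proofs of Theorems A, B and C}
All three theorems rest on the following reduction.

\begin{proposition}\label{prop: reduction}
Let $G$ be a countable reduced group. Suppose that $\uhd(L^+)\leq n$ for every finitely generated subgroup $L$ of $G$ and every central element of infinite order in $L$. Then
\[ \vcd(G)\leq\max\{\ucd(G),\,n+\mu(G)\}+1. \]
\end{proposition}
\begin{proof}
By (F4) and (F1), it suffices to show that $\hd_{\mF[z]}(P)\leq n+\mu(G)$ whenever $z\in G$ has infinite order and $P$ is a finitely generated subgroup of $N_G[z]$ containing $z$.

Let $P_1=P\cap\Delta_z^{-1}(\{\pm1\})$, so that $P/P_1\cong\Z^s$ for some $s$. Put $\varepsilon=1$ if $-1\in\Delta_z(P)$, and $\varepsilon=0$ otherwise. Then $s+\varepsilon\leq\mu(G)$. Every subgroup of $P$ in $\mF[z]$ lies in $P_1$, so (F2) gives
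\[ \hd_{\mF[z]}(P)\leq s+\hd_{\mF[z]}(P_1). \]

Let $P_2$ be a finitely generated subgroup of $P_1$ containing $z$. It normalizes $\langle y\rangle$ for some non-trivial power $y$ of $z$. The centralizer $L$ of $y$ in $P_2$ has index at most $1+\varepsilon$, so it is finitely generated. As $G$ is reduced, $y$ is not divisible in $L$. The members of $\mF[z]$ have finite image in $P_2/\langle y\rangle$, and the preimages of finite subgroups belong to $\mF[z]$. Applying (F2), Proposition \ref{prop: cyclic}(i) and Proposition \ref{prop: central} in turn, we get
\[ \hd_{\mF[z]}(P_2)\leq\uhd(P_2/\langle y\rangle)\leq\uhd(L/\langle y\rangle)+\varepsilon\leq n+\varepsilon. \]
By (F1) the same bound holds for $P_1$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $L$ be as in Proposition \ref{prop: reduction}, and note that $\omega(L)\leq\omega(G)$. Let $R$ be as in Section 2. It is locally finite and $LR/R\cong L/(L\cap R)$, so $\uhd(LR)=\uhd(L)$ by Lemma \ref{lemma: locally finite}.

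The group $L^+$ is the directed union of the preimages of the finite cyclic subgroups of $L^+/LR$. By Lemma \ref{lemma: plus}(iii), Proposition \ref{prop: cyclic}(i) applies to each of them with $r=\omega(G)$. Hence
\[ \uhd(L^+)\leq\uhd(L)+\omega(G)\leq\ucd(G)+\omega(G), \]
and the theorem follows from Proposition \ref{prop: reduction}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $L$ be as in Proposition \ref{prop: reduction}, and let $K\leq L^+$ be the preimage under $\phi$ of a finite subgroup of $\Q/\Z$. Root complexes of $L$ are full subcomplexes of root complexes of $G$. So Lemma \ref{lemma: roots} and Proposition \ref{prop: cyclic}(ii) give $\uhd(K)\leq\cd(G)+b(G)$. The same bound holds for the directed union $L^+$ of these groups. The first inequality now follows from Proposition \ref{prop: reduction}.

For the second, assume that $n=\max\{3,\cd(G),\vcd(G)\}$ is finite, and let $z\neq 1$. By (F5), the group $H=C_G(z)/\langle z\rangle$ has a model $X$ for $\underline EH$ of dimension at most $n$. We have $\mR_G(z)\cong\mathcal N_H(1)$ by Lemma \ref{lemma: roots}. So every full subcomplex of $\mR_G(z)$ is the nerve of a collection of sets $X^F$, and is homotopy equivalent to their union. A subcomplex of a contractible complex of dimension at most $n$ has trivial reduced homology in degrees $j\geq n$, with any coefficients. Thus $b(G)\leq n$.
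\end{proof}

For Theorem C we need the following variant of a construction of Conner and Floyd \cite{CF}. See \cite{LN} for related results.

\begin{lemma}\label{lemma: CF}
Every finite cyclic group $C$ acts on a contractible CW-complex of dimension at most $4$ with stabilizers of prime power order.
\end{lemma}
\begin{proof}
Assume $C\neq 1$. For a prime $p$ dividing $|C|$, let $C_p$ be the Sylow $p$-subgroup, and let $C/C_p$ act freely on $S^1$ by rotations. Choose a power $q>1$ of $p$ with $q\equiv 1 \bmod |C/C_p|$. The map $u\mapsto u^q$ of $S^1$ is equivariant. Its mapping telescope $T_p$ is a $2$-dimensional $C$-complex with stabilizers $C_p$. The reduced homology of $T_p$ is $\Z[1/p]$, concentrated in degree one.

Attach free cells of dimension at most $3$ to $\coprod_pT_p$ to obtain a $2$-connected complex $T$. A non-trivial $p$-subgroup of $C$ acts freely outside $T_p$. So its Tate cohomology with coefficients in $\widetilde C_*(T)$ agrees with that for $\widetilde C_*(T_p)$, which is zero. Therefore $\HH_3(T)$ is cohomologically trivial. As it is $\Z$-free, it is a projective $\Z C$-module \cite[VI.8]{Brown}. After attaching infinitely many free orbits of $3$-cells by constant maps, this module becomes free. We kill a basis with free $4$-cells.
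\end{proof}

\begin{proof}[Proof of Theorem C]
Suppose that (CE) fails. Then there are a number $d$ and surjections $\phi_i:K_i\to\Z/m_i$ whose kernels have $\ucd\leq d$, while $\ucd(K_i)\to\infty$.

Let $G_i=\{(k,j)\in K_i\times\Z\mid\phi_i(k)=j \bmod m_i\}$. By (F2) we have $\ucd(G_i)\leq d+1$. The element $z_i=(1,m_i)$ is central and $G_i/\langle z_i\rangle\cong K_i$. So $\vcd(G_i)\to\infty$ by (F5). The free product of the $G_i$ is then a counterexample to (VC).

Next, let $K_i$ act through $\Z/m_i$ on the complex $T_i$ of Lemma \ref{lemma: CF}. By Proposition \ref{prop: cyclic}(i) and (F1), every cell stabilizer $S$ satisfies $\ugd(S)\leq d+3$. Replacing each cell by its product with a model for $\underline ES$, as in \cite[Section 3]{L1}, shows that $T_i\times\underline EK_i$ is $K_i$-homotopy equivalent to a $K_i$-CW-complex of dimension at most $d+7$. This complex is contractible and has finite stabilizers. Gluing copies of these complexes along the Bass--Serre tree gives an action of the free product of the $K_i$ with the same properties. This free product is a counterexample to (KM).

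Conversely, assume (CE). Let $G$ be countable and reduced, with $d=\ucd(G)$ and $\mu(G)$ finite. Each group $L^+$ in Proposition \ref{prop: reduction} is a directed union of finite cyclic extensions of $L$. So $\uhd(L^+)\leq f(d)$, and $\vcd(G)$ is finite.
\end{proof}

\section{Applications}
\subsection{Groups with unique roots}
The following lemma bounds $\omega$ in most situations of interest.

\begin{lemma}\label{lemma: omega}
Let $\Gamma$ be a normal subgroup of finite index in $G$ that has unique roots. Suppose that the order of each element of $G/\Gamma$ has at most $r$ prime divisors. Then $\omega(G)\leq r$.
\end{lemma}
\begin{proof}
Let $g\in G$ have order $j$ modulo $\Gamma$, and suppose that $h$ commutes with $g^m$. The elements $g^j$ and $hg^jh^{-1}$ of $\Gamma$ have the same $m$-th power, so they are equal. Hence $h$ commutes with $g^{\gcd(j,m)}$. If $p$ divides $m$ but not $j$, then $\gcd(j,m)$ divides $m/p$. So $C_G(g^{m/p})=C_G(g^m)$ for such $p$.
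\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: unique}]
A group with unique roots is torsion-free, and it has $\omega=0$ by Lemma \ref{lemma: omega}. So the first assertion follows from Theorem A.

Torsion-free nilpotent groups have unique roots, and distinct powers of a non-trivial element are never conjugate in them. Both properties pass to residually torsion-free nilpotent groups. The finitely generated subgroups of such a group are residually finite, so it is reduced by Lemma \ref{lemma: reduced}(i).
\end{proof}

\subsection{Chains of centralizers}
\begin{proof}[Proof of Corollary \ref{cor: chains}]
Suppose that every chain of centralizers has at most $c$ strict inclusions. Let $\mR$ be a full subcomplex of a root complex, and let $\sigma$ be a simplex of $\mR$. Let $\overline\sigma$ be the set of vertices of $\mR$ that commute with every vertex of $\mR$ centralizing $\sigma$. Then $\overline\sigma$ contains $\sigma$, and its elements commute pairwise.

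Call a non-empty set of pairwise commuting vertices closed if it has the form $\overline\sigma$. The map $\sigma\mapsto\overline\sigma$ preserves order. So $\mR$ is homotopy equivalent to the poset of closed sets. Here we may assume that $\mR$ is finite, since homology commutes with directed unions, so that $\overline\sigma$ is again a simplex.

A closed set is determined by its centralizer in $G$. So this poset has dimension at most $c$, and $b(G)\leq c+1$. Now apply Theorem B.
\end{proof}

\subsection{Outer automorphism groups of free groups}
We use the following results, for $n\geq 3$.
\begin{itemize}
\item[-] The spine of Outer space is a model for $\underline E\Out(F_n)$ of dimension $2n-3$, and $\Out(F_n)$ contains $\Z^{2n-3}$ \cite{CV,KV}.
\item[-] Stable word lengths of elements of infinite order are bounded away from zero \cite{Ali}, and abelian subgroups are finitely generated \cite{BL}.
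\item[-] The group $\IA_n(3)$ has unique roots, and the normalizer in $\IA_n(3)$ of each of its abelian subgroups equals the centralizer \cite{Gue}.
\item[-] One has $\cd_{\mF_k}(\Z^d)=d+k$ for $0\leq k<d$ \cite{CMNP,Leon}.
\end{itemize}

\begin{proof}[Proof of Corollary \ref{cor: out}]
The lower bound comes from the subgroup $\Z^{2n-3}$. By Lemma \ref{lemma: reduced}(ii), $\Out(F_n)$ is reduced and has $\mu\leq 1$. Elements of $\mathrm{GL}_n(\mathbb F_3)$ have order less than $3^n$, so $\omega\leq\nu(n)$ by Lemma \ref{lemma: omega}. Theorem A gives $\vcd(\Out(F_n))\leq 2n-1+\nu(n)$. As this number is at least $3$, it also bounds $\vgd(\Out(F_n))$.
\end{proof}

\begin{lemma}\label{lemma: free quotient}
Let $L$ be a countable group with $\cd(L)<\infty$. Let $A\cong\Z^k$ be a central subgroup such that $L/A$ is torsion-free. Then $\cd(L/A)=\cd(L)-k$.
\end{lemma}
\begin{proof}
By induction on $k$ we may assume that $A=\langle z\rangle$. Then $z$ has no proper roots, so it is not divisible in $L$. By Lemma \ref{lemma: plus}(i), the group $L^+$ is torsion-free. Proposition \ref{prop: cyclic}(i) with $r=0$ and Proposition \ref{prop: central} give $\hd(L/A)\leq\hd(L)$. So $\cd(L/A)$ is finite by (F1). For extensions by $\Z$ whose quotient has finite dimension, the formula is \cite[Theorem 5.5]{Bieri}.
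\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: abelian}]
Put $\Gamma=\IA_n(3)$ and $d=2n-3$. The lower bound comes from a subgroup $\Z^d$. We prove that $\cd_{\mF_k}(\Gamma)\leq d+k$ by induction on $k$, the case $k=0$ being clear.

By uniqueness of roots, two elements of $\Gamma$ commute as soon as non-trivial powers of them do. So virtually abelian subgroups are abelian, and the roots of the elements of an abelian subgroup form an abelian subgroup of the same rank. Hence each commensurability class of rank $k$ has a largest member $A\cong\Z^k$. Its commensurator is its normalizer, which is its centralizer $L$. The quotient $L/A$ is torsion-free, so $\cd(L/A)\leq d-k$ by Lemma \ref{lemma: free quotient}.

Let $\mathcal A$ be the family of all subgroups of $A$. As families in $L$, we have $\mF[A]=\mF_{k-1}\cup\mathcal A$. By (F2),
\[ \cd_{\mathcal A}(L)\leq d-k, \qquad \cd_{\mF_{k-1}\cap\mathcal A}(L)\leq (d-k)+\cd_{\mF_{k-1}}(\Z^k)=d+k-1. \]
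A model for $E_{\mF[A]}L$ is the homotopy pushout of $E_{\mF_{k-1}}L$ and $E_{\mathcal A}L$ along $E_{\mF_{k-1}\cap\mathcal A}L$. The Mayer--Vietoris sequence and the induction hypothesis give $\cd_{\mF[A]}(L)\leq d+k$. By (F4) we conclude that $\cd_{\mF_k}(\Gamma)\leq d+k$. Since $d+k\geq 3$, the geometric dimension has the same value.
\end{proof}

\end{document}
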